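\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Cay}{Cay}

\title{Which unit distance graphs have quantum symmetry?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the unit distance graph of a Euclidean space of dimension at least two has no quantum symmetry, which answers a question of Voigt. More generally, the unit distance graph of a finite-dimensional normed space has quantum symmetry if and only if the space has a line as an $\ell^\infty$-summand. The same method shows that every quantum isomorphism from a connected locally finite Cayley graph of a torsion-free nilpotent group to any graph is a direct sum of ordinary isomorphisms. The proofs are based on lines spanned by extreme generators.
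\end{abstract}

\maketitle

\section{Introduction}

A finite graph has a quantum automorphism group~\cite{banica}, and a basic problem is to decide when this is larger than its automorphism group. The theory was extended to connected locally finite graphs by Rollier and Vaes~\cite{rv} and to arbitrary graphs by Voigt~\cite{voigt}. In this article we solve the problem for the unit distance graphs of all finite-dimensional normed spaces (Theorem~\ref{thm:norm}) and for the Cayley graphs of torsion-free nilpotent groups (Theorem~\ref{thm:nilp}).

We begin with the terminology. Graphs are simple and undirected, and may be uncountable. A \emph{partition of unity} is a family of pairwise orthogonal projections on a Hilbert space whose sum is~$1$. All sums of operators are taken in the strong topology.

\begin{defi}[quantum isomorphism]
Let $\Gamma$ and $\Gamma'$ be graphs with vertex sets $V$ and~$Y$. Let $u=(u_{xy})_{x\in V,y\in Y}$ be a matrix of projections on a non-zero Hilbert space whose rows and columns are partitions of unity. Pairs $(x,x')\in V^2$ and $(y,y')\in Y^2$ are \emph{linked} if $u_{xy}u_{x'y'}\neq0$.
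\begin{itemize}
\item The matrix $u$ is a \emph{quantum isomorphism} if linked pairs are either both adjacent or both non-adjacent. If $\Gamma=\Gamma'$, it is a \emph{quantum automorphism}.
\item It \emph{splits} if it is a direct sum of matrices $(\delta_{\varphi(x),y}\cdot 1)$, where each $\varphi$ is a graph isomorphism.
\item The graph $\Gamma$ \emph{has quantum symmetry} if the entries of some quantum automorphism do not commute.
\end{itemize}
\end{defi}

Voigt defines quantum symmetry by the existence of an irreducible quantum automorphism of dimension greater than one. Our results hold for both definitions: commutativity excludes such automorphisms, and our examples are irreducible of dimension two.

\begin{defi}[Cayley graph, unit distance graph]
For a symmetric subset $S$ of a group $G$, the graph $\Cay(G,S)$ has vertex set $G$, and distinct $x,x'$ are adjacent if $x^{-1}x'\in S$. The \emph{unit distance graph} $U(X)$ of a real normed space $X$ is the Cayley graph of $X$ with respect to its unit sphere.
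\end{defi}

For $d\geq2$ the automorphisms of the Euclidean graph $U(\R^d)$ are isometries, by the theorem of Beckman and Quarles~\cite{bq}. Voigt~\cite{voigt} showed that $U(\R)$, a disjoint union of lines, has quantum symmetry, and asked whether the same is true of $U(\R^d)$ for $d\geq 2$. To our knowledge this question has remained open. We answer it for every norm.

\begin{thm}[unit distance graphs]\label{thm:norm}
Let $X$ be a finite-dimensional real normed space. Then $U(X)$ has quantum symmetry if and only if $X$ is linearly isometric to $\R\oplus_\infty X_0$ for a (possibly zero) normed space~$X_0$. In particular, the Euclidean unit distance graph $U(\R^d)$ has no quantum symmetry for $d\geq2$.
\end{thm}

Summands of this kind are also the obstruction to the classical rigidity of maps preserving the integer parts of distances, as shown by Balister, Bollob\'as, Gunderson, Leader and Walters~\cite{bbglw}.

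Isomorphisms between connected locally finite Cayley graphs of torsion-free nilpotent groups are affine. This is due to M\"oller and Seifter~\cite{ms}, Ryabchenko~\cite{rya}, and Morris, Morris and Verret~\cite{mmv}. In the presence of torsion they are affine modulo torsion, by L\"oh~\cite{loeh} for Abelian groups and by~\cite{mmv} in general. We show that quantum isomorphisms add nothing to this picture, even if the target graph is arbitrary.

\begin{thm}[nilpotent groups]\label{thm:nilp}
Let $G$ be a nilpotent group with a finite symmetric generating set $S$ and torsion subgroup~$N$. Let $u$ be a quantum isomorphism from $\Cay(G,S)$ to any graph~$\Gamma'$.
\begin{enumerate}
\item If $N$ is trivial, then $u$ splits. In particular, $\Cay(G,S)$ has no quantum symmetry, and $\Gamma'$ is isomorphic to $\Cay(G,S)$.
\item In general, the vertices of $\Gamma'$ fall into blocks of size $|N|$ such that $u$ induces a split quantum isomorphism from $\Cay(G/N,SN/N)$ to the graph of blocks.
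\end{enumerate}
\end{thm}

The key idea comes from L\"oh's paper~\cite{loeh} (see also~\cite{rya}). A line spanned by an extreme generator is the only shortest path between its points. Conversely, since steps can be reordered, a path with this property repeats a single generator. So the graph recognises these lines, and it recognises their directions through parallelism. A quantum isomorphism does not send a line to a line. However, we show that it attaches a projection to each pair of lines, and that parallelism forces certain sums of these projections to be central.

Unique midpoints are a classical tool for strictly convex spaces~\cite{bb}. For finite graphs, they were used to exclude quantum symmetry by Banica, Bichon and Chenevier~\cite{bbc} and by Schmidt~\cite{schmidt}; see~\cite{marashdeh} for recent work on circulants of prime order. Our counting of paths is an infinite version of the coherence of quantum orbitals, due to Lupini, Man\v{c}inska and Roberson~\cite{lmr}. The use of orders and the induction over the centre follow~\cite{mmv}.

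Torsion does produce quantum symmetry (Example~\ref{exa:disjoint}), but it does not make new groups equivalent:

\begin{cor}\label{cor}
Consider Cayley graphs with respect to finite generating sets.
\begin{enumerate}
\item An infinite finitely generated nilpotent group has a Cayley graph with quantum symmetry if and only if it has torsion.
\item Two finitely generated nilpotent groups admit quantum isomorphic Cayley graphs if and only if they admit isomorphic Cayley graphs.
\end{enumerate}
\end{cor}

Section~\ref{sec:lines} develops the calculus of lines and settles the Euclidean case. Theorem~\ref{thm:norm} is proved in Section~\ref{sec:norm}, Theorem~\ref{thm:nilp} in Section~\ref{sec:nilp}, and Corollary~\ref{cor} in Section~\ref{sec:cor}.

\section{Lines and quantum isomorphisms}\label{sec:lines}

In this section $G$ is a group with neutral element $e$, and $S\subset G\setminus\{e\}$ is a symmetric generating set, not necessarily finite. We fix a quantum isomorphism $u$ from $\Cay(G,S)$ to a graph $\Gamma'$ with vertex set~$Y$. Both graph metrics are denoted by~$d$, and $|g|:=d(e,g)$.

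A projection is \emph{central} if it lies in the centre of the von Neumann algebra generated by the entries of~$u$. Restricting $u$ to the range of a non-zero central projection gives another quantum isomorphism; we call this \emph{cutting}.

\subsection{Invariant sets}

Since rows and columns sum to~$1$, every pair in $G^2$ is linked with some pair in $Y^2$, and vice versa. If $(x,x')$ is linked with $(y,y')$, then $(x',x)$ is linked with $(y',y)$, and $x=x'$ if and only if $y=y'$.

\begin{defi}[invariant set]
A set $A\subset G$ is \emph{invariant} if there is a relation $A'\subset Y^2$ such that
\[ x^{-1}x'\in A\iff(y,y')\in A' \]
whenever $(x,x')$ and $(y,y')$ are linked. The relation $A'$ is unique, and is called the \emph{partner} of~$A$.
\end{defi}

For instance, $S$ is invariant, and its partner is adjacency. For $A,B\subset G$ let $r_{A,B}(g)\in\N\cup\{\infty\}$ be the number of pairs $(a,b)\in A\times B$ with $ab=g$.

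\begin{prop}[counting paths]\label{prop:count}
Let $A$ and $B$ be invariant, and let $(x,x')$ be linked with $(y,y')$. Then, in $\N\cup\{\infty\}$,
\[ r_{A,B}(x^{-1}x')=\#\{v\in Y\mid (y,v)\in A',\ (v,y')\in B'\}. \]
\end{prop}
\begin{proof}
Let $V$ be the set on the right, and let $W:=\{w\in G\mid x^{-1}w\in A,\ w^{-1}x'\in B\}$. Put $\Theta:=u_{xy}u_{x'y'}\neq0$ and $\Theta_{wv}:=u_{xy}u_{wv}u_{x'y'}$. If $\Theta_{wv}\neq0$, then $w\in W$ if and only if $v\in V$. Hence
\[ \sum_{v\in V}\Theta_{wv}=\Theta\quad(w\in W),\qquad \sum_{w\in W}\Theta_{wv}=\Theta\quad(v\in V). \]
If $W$ is finite, summing the first identity over $W$ gives $\sum_{v\in V}\Theta=|W|\cdot\Theta$, and so $|V|=|W|$. The case of finite $V$ is symmetric.
\end{proof}

Complements, inverses, and arbitrary unions and intersections of invariant sets are clearly invariant. By Proposition~\ref{prop:count}, so are products $AB$ and the level sets of~$r_{A,B}$. In each case the partner is obtained by the corresponding operation on relations. In particular, balls around $e$ are invariant, \emph{linked pairs have the same distance}, and $\Gamma'$ is connected.

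The minimal non-empty invariant sets partition~$G$; we call them \emph{cells}. For invariant $A$ and $B$, the function $r_{A,B}$ is constant on cells.

\begin{prop}[quotients]\label{prop:quot}
Let $K$ be an invariant normal subgroup of~$G$. Then $K'$ is an equivalence relation. For a coset $\bar x\ni x$ and an equivalence class $\bar y\ni y$, we have
\[ \bar u_{\bar x\bar y}:=\sum_{y'\in\bar y}u_{xy'}=\sum_{x'\in\bar x}u_{x'y}, \]
independently of $x$ and~$y$. The matrix $\bar u$ is a quantum isomorphism between the quotient graphs, in which distinct blocks are adjacent if an edge joins them.
\end{prop}
\begin{proof}
The relations $e\in K=K^{-1}=KK$ show that $K'$ is an equivalence relation. Let $P$ and $Q$ be the two sums. Invariance of $K$ gives $P(1-Q)=0=(1-P)Q$, so $P=Q$. As $P$ does not depend on $y$ and $Q$ does not depend on $x$, the matrix $\bar u$ is well-defined. Its rows and columns are partitions of unity. Pairs linked by $\bar u$ have representatives linked by~$u$, so the last claim follows from the invariance of~$KSK$.
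\end{proof}

\subsection{Straight sets}

We now isolate the property of extreme generators that we need.

\begin{defi}[straight set]
An invariant subset $T$ of the centre of $G$ is \emph{straight} if the following hold.
\begin{enumerate}
\item[(a)] The set $T_2:=\{t^2\mid t\in T\}$ is invariant.
\item[(b)] If $t,t_1,t_2\in T$ and $t_1t_2=t^2$, then $t_1=t_2=t$.
\item[(c)] For distinct $t,\tilde t\in T$, the powers of $t^{-1}\tilde t$ have unbounded length.
\end{enumerate}
A \emph{line} in $\Gamma'$ is then a sequence $(y_k)_{k\in\Z}$ with $(y_k,y_{k+1})\in T'$ and $(y_k,y_{k+2})\in T_2'$ for all~$k$.
\end{defi}

\begin{prop}[projections along lines]\label{prop:lines}
Let $T$ be straight.
\begin{enumerate}
\item Every pair $(y_0,y_1)\in T'$ extends to a unique line $(y_k)_{k\in\Z}$.
\item For $x\in G$ and $t\in T$ put $p_k:=u_{xt^k,y_k}$. Then $p_0p_1$ is a projection, and $p_0p_1\leq p_k$ for all $k\in\Z$.
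\end{enumerate}
\end{prop}
\begin{proof}
\emph{Ad 1:} The pair $(y_0,y_1)$ is linked with a pair $(x,xt)$, where $t\in T$. By~(b), exactly one $\tilde t\in T$ satisfies $t\tilde t\in T_2$. By Proposition~\ref{prop:count}, there is exactly one $v$ with $(y_1,v)\in T'$ and $(y_0,v)\in T_2'$. In the same way, there is exactly one $v$ with $(v,y_0)\in T'$ and $(v,y_1)\in T_2'$.

\emph{Ad 2:} Write $x_k:=xt^k$. In the sum $p_0p_1=\sum_vp_0p_1u_{x_2v}$, only vertices $v$ with $(y_1,v)\in T'$ contribute. For such $v$ we have
\[ p_0u_{x_2v}=\sum_{w\in G}p_0u_{wy_1}u_{x_2v}=p_0p_1u_{x_2v}, \]
because a non-zero term has $x_0^{-1}w\in T$ and $w^{-1}x_2\in T$, and so $w=x_1$ by~(b). The left-hand side vanishes unless $(y_0,v)\in T_2'$, that is, unless $v=y_2$. Therefore $p_0p_1=p_0p_1p_2$.

The mirror argument, applied to $p_1p_2=\sum_vu_{x_0v}p_1p_2$, gives $p_1p_2=p_0p_1p_2$. Thus $p_0p_1=p_1p_2$. It follows that $p_0p_1=p_1p_0p_1$ is self-adjoint, so $p_0$ and $p_1$ commute. Shifting the index, we obtain $p_0p_1=p_kp_{k+1}\leq p_k$ for all~$k$.
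\end{proof}

\subsection{Parallelism}

Two pairs in $T'$ are \emph{parallel} if their lines $(y_k)$ and $(\tilde y_k)$ satisfy $\sup_kd(y_k,\tilde y_k)<\infty$. Parallelism turns the local projections above into central ones.

\begin{prop}[transport of translations]\label{prop:transport}
Let $T$ be straight and let $t\in T$. There is a partition of unity into central projections such that, after cutting by any of them, there is a permutation $\tau$ of $Y$ with
\[ u_{xt,\tau(y)}=u_{xy}\qquad\text{for all $x\in G$, $y\in Y$.} \]
The pairs $(y,\tau(y))$ lie in $T'$ and are parallel to one another.
\end{prop}
\begin{proof}
For $t\in T$ and $\varepsilon=(y_0,y_1)\in T'$, consider
\[ E_t(\varepsilon):=\sum_{x\in G}u_{xy_0}u_{xt,y_1}. \]
By Proposition~\ref{prop:lines}, each summand is a product of two commuting projections. So $E_t(\varepsilon)$ is a projection. These projections form a partition of unity when $t$ and $y_0$ are fixed and $y_1$ varies, and also when $\varepsilon$ is fixed and $t$ varies.

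Suppose that $E_t(\varepsilon)E_{\tilde t}(\tilde\varepsilon)\neq0$. Then two summands, with indices $x$ and $\tilde x$, have a non-zero product. By Proposition~\ref{prop:lines}, the pair $(xt^k,\tilde x\tilde t^k)$ is linked with $(y_k,\tilde y_k)$ for every~$k$. Since $T$ is central,
\[ d(y_k,\tilde y_k)=\bigl|x^{-1}\tilde x\,(t^{-1}\tilde t)^k\bigr|. \]
By~(c), the pairs $\varepsilon$ and $\tilde\varepsilon$ are therefore parallel if and only if $t=\tilde t$.

Consequently, for parallel $\varepsilon$ and $\tilde\varepsilon$,
\[ E_t(\varepsilon)=\sum_{\tilde t\in T}E_t(\varepsilon)E_{\tilde t}(\tilde\varepsilon)=E_t(\varepsilon)E_t(\tilde\varepsilon). \]
The same holds with the roles exchanged, so $E_t(\varepsilon)=E_t(\tilde\varepsilon)$.

Now fix $t$ and $y_0$, and let $a:=E_t(y_0,y_1)$ be non-zero. For each $y\in Y$ we have $a=\sum_{y'}aE_t(y,y')$. Hence some pair $(y,\tau(y))\in T'$ is parallel to $(y_0,y_1)$, and $a=E_t(y,\tau(y))$. This formula gives
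\[ au_{xy}=u_{xy}u_{xt,\tau(y)}=u_{xy}a \]
for all $x$ and $y$. So $a$ is central, and $au_{xy}\leq au_{xt,\tau(y)}$. Summing either side over $x$ gives $a$, so equality holds.

The columns of $au$ are non-zero and pairwise distinct, so $\tau$ is injective. If $v\notin\tau(Y)$, then $\sum_yau_{xt,\tau(y)}=a$ forces $au_{xt,v}=0$ for all $x$, which is impossible. Thus $\tau$ is a permutation. The non-zero projections $E_t(y_0,y_1)$ form the required partition.
\end{proof}

\subsection{Extreme generators}

The next proposition already contains the answer to Voigt's question. Subgroups of normed spaces are written additively.

\begin{prop}[subsets of spheres]\label{prop:sphere}
Let $S$ be a symmetric subset of the unit sphere of a real normed space of any dimension, and let $G$ be the group generated by~$S$.
\begin{enumerate}
\item The set $T:=\{s\in S\mid r_{S,S}(2s)=1\}$ is straight. If $u$ is a quantum automorphism, then the permutations in Proposition~\ref{prop:transport} are translations.
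\item If the space is strictly convex, then the entries of $u$ commute.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Ad 1:} If $g=s_1+s_2$ is the only representation of $g$ as a sum of two generators, then reordering shows that $s_1=s_2$. Hence $T_2=\{g\mid r_{S,S}(g)=1\}$ and $T=S\cap(T_2-S)$, and both sets are invariant. Condition~(b) holds by the definition of $T$, and (c) holds because $|g|\geq\|g\|$.

If $u$ is a quantum automorphism, these formulae show that the partners of $T$ and $T_2$ are the relations $y'-y\in T$ and $y'-y\in T_2$. So lines have the form $k\mapsto y+kt'$ with $t'\in T$, and parallel lines have the same step~$t'$.

\emph{Ad 2:} Here $T=S$. The von Neumann algebra $M_0$ generated by the central projections and the row $(u_{0y})_y$ is commutative. If the row of $x$ lies in $M_0$ and $t\in S$, then so does the row of $x+t$. Indeed, $au_{x+t,y}=au_{x,\tau^{-1}(y)}$ for each projection $a$ of Proposition~\ref{prop:transport}, and these projections sum to~$1$. As $S$ generates $G$, all entries lie in~$M_0$.
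\end{proof}

\section{Proof of the classification of unit distance graphs}\label{sec:norm}

We first recall Schmidt's construction of quantum symmetry~\cite{folded}, which Voigt~\cite{voigt} extended to infinite graphs.

\begin{exa}[disjoint automorphisms]\label{exa:disjoint}
Let $\sigma_1,\sigma_2$ be non-trivial automorphisms of a graph with disjoint supports, and let $p_1,p_2$ be non-commuting projections on~$\mathbb C^2$. Put $u_{xy}:=\delta_{\sigma_i(x),y}p_i+\delta_{x,y}(1-p_i)$ if $\sigma_i$ moves $x$, and $u_{xy}:=\delta_{x,y}$ otherwise. Linked pairs differ by one of $\mathrm{id},\sigma_1,\sigma_2,\sigma_1\sigma_2$. So $u$ is an irreducible quantum automorphism of dimension two. This applies in two cases.
\begin{enumerate}
\item Let $X=\R\oplus_\infty X_0$. An increasing bijection $f$ of $\R$ with $f(r+1)=f(r)+1$ preserves the relations $|r-r'|<1$ and $|r-r'|=1$ in both directions. So $(r,x)\mapsto(f(r),x)$ is an automorphism of $U(X)$. Choose two such maps, supported in $(0,\frac12)+\Z$ and in $(\frac12,1)+\Z$.
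\item Let $N$ be a non-trivial finite proper subgroup of a group $G$ with finite symmetric generating set~$S$. Transposing two vertices in the same left coset of $N$ is an automorphism of $\Cay(G,NSN)$ (compare~\cite{loeh,mmv}). Use two different cosets.
\end{enumerate}
\end{exa}

For a general norm, the extreme points may generate only a lattice. We use them to recognise hyperplanes. Let $X$ be finite-dimensional with closed unit ball~$B$. A functional $\phi$ of norm one is \emph{regular} if it is the only supporting functional of $B$ at some point. A norm is differentiable on a dense set, so
\begin{equation}\label{eq:norming}
\|x\|=\sup\{\phi(x)\mid\phi\text{ regular}\}.
\end{equation}

If $\dim X\geq2$, the unit sphere is connected. By the intermediate value theorem, every vector of norm at most $2$ is then a sum of two unit vectors. Hence $U(X)$ is connected, and $|v|=\lceil\|v\|\rceil$ whenever $\|v\|>1$.

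\begin{lem}[recognising hyperplanes]\label{lem:hyper}
Let $\dim X\geq2$ and let $\phi$ be regular. There are finitely many extreme points of $B$, and a sequence $(\lambda_n)$ in the group they generate, such that for all $v\in X$
\[ \phi(v)=0\iff|\lambda_n+v|=|\lambda_n-v|\ \text{ for all large $n$.} \]
\end{lem}
\begin{proof}
Let $w$ be a relative interior point of the face $F:=B\cap\phi^{-1}(1)$. Every supporting functional at $w$ equals $1$ on all of $F$, and so equals~$\phi$. Thus the norm is differentiable at $w$ with derivative~$\phi$.

Write $w$ as a convex combination $\sum_ic_it_i$ of extreme points $t_i\in F$ of~$B$. Put $\lambda_n:=\sum_i\lfloor nc_i\rfloor t_i$ and $m_n:=\phi(\lambda_n)\in\N$. Then $\lambda_n-nw$ is bounded, and so
\[ m_n+\phi(v)\leq\|\lambda_n+v\|=m_n+\phi(v)+o(1). \]
If $\phi(v)>0$, then $|\lambda_n-v|\leq m_n<|\lambda_n+v|$ for large~$n$. The case $\phi(v)<0$ is symmetric.

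Let $\phi(v)=0$. The points $\lambda_n/m_n$ lie in $F$ and converge to~$w$. If $v$ is parallel to the affine hull of $F$, then $(\lambda_n\pm v)/m_n\in F$ for large $n$, and both lengths equal~$m_n$. Otherwise these two points lie in $\phi^{-1}(1)\setminus F$, hence outside $B$, and both lengths equal $m_n+1$ for large~$n$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:norm})]
One implication is Example~\ref{exa:disjoint}. For the other, assume that $X\neq0$ is not of the form $\R\oplus_\infty X_0$, so that $\dim X\geq2$. Let $u$ be a quantum automorphism of $U(X)$. The proof has three steps:
\begin{enumerate}
\item We choose a finite set $\Phi$ of regular functionals with enough linear relations.
\item We reduce to the case in which $\ker\phi$ is invariant for all $\phi\in\Phi$.
\item We deduce that the entries of $u$ commute.
\end{enumerate}

\emph{Ad 1 (functionals):} Every regular $\phi$ is a linear combination of regular functionals other than~$\pm\phi$. Otherwise there is a vector $x_0$ with $\phi(x_0)=1$ on which all the others vanish. Then \eqref{eq:norming} gives $\|rx_0+x\|=\max(|r|,\|x\|)$ for $x\in\ker\phi$, contrary to our assumption.

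By~\eqref{eq:norming}, the regular functionals span~$X^*$. So there is a finite set $\Phi$ of them, containing a basis $\phi_1,\dots,\phi_d$, such that each $\phi_i$ lies in the span of $\Phi\setminus\{\pm\phi_i\}$.

\emph{Ad 2 (hyperplanes):} The set $T$ of Proposition~\ref{prop:sphere} consists of the extreme points of~$B$. Choose a finite subset $T_0\subset T$ containing a basis of $X$ and the points provided by Lemma~\ref{lem:hyper} for all $\phi\in\Phi$. Let $\Lambda$ be the group generated by~$T_0$.

It suffices to prove commutativity after cutting by each member of a partition of unity into central projections. By Propositions~\ref{prop:transport} and~\ref{prop:sphere}, we may therefore assume that for each $\lambda\in T_0$ there is a vector $\alpha(\lambda)$ with
\[ u_{x+\lambda,y+\alpha(\lambda)}=u_{xy}\qquad\text{for all $x,y$.} \]
The vector $\alpha(\lambda)$ is determined by this identity. So $\alpha$ extends to an additive map on $\Lambda$ satisfying the same identity. If $u_{xy}\neq0$, then $(x,x+\lambda)$ is linked with $(y,y+\alpha(\lambda))$. Hence $|\alpha(\lambda)|=|\lambda|$, and passing to large multiples gives $\|\alpha(\lambda)\|=\|\lambda\|$.

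Let $L$ be the linear map that agrees with $\alpha$ on the chosen basis. It is isometric on a lattice, and so is a linear isometry of~$X$. The additive Lipschitz map $\alpha-L$ on $\Lambda$ vanishes on this lattice. It is therefore bounded, and hence zero. Replacing $u_{xy}$ by $u_{x,Ly}$, we may assume that $\alpha$ is the identity.

Now let $(x,x+v)$ be linked with $(y,y+v')$. Then $(x,x+v+\lambda)$ is linked with $(y,y+v'+\lambda)$, and so $|v+\lambda|=|v'+\lambda|$ for all $\lambda\in\Lambda$. By Lemma~\ref{lem:hyper}, for $\phi\in\Phi$ we have $\phi(v)=0$ if and only if $\phi(v')=0$. Thus $\ker\phi$ is invariant, and its partner is the relation $\phi(y)=\phi(y')$.

\emph{Ad 3 (commutativity):} By Proposition~\ref{prop:quot}, for $\phi\in\Phi$ and $r,r'\in\R$ the projection
\[ P^\phi_{r,r'}:=\sum_{y\in\phi^{-1}(r')}u_{xy} \]
does not depend on the choice of $x\in\phi^{-1}(r)$. Let $M_\phi$ be the von Neumann algebra generated by these projections.

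If $\psi\neq\pm\phi$, then any level sets of $\phi$ and $\psi$ meet. So any two generators of $M_\phi$ and $M_\psi$ are sums of entries of a common row. Hence $M_\phi$ commutes with~$M_\psi$.

Write $\phi_i=\sum_jc_j\psi_j$ with $\psi_j\in\Phi\setminus\{\pm\phi_i\}$. Computing in the row of $x$, we find
\[ P^{\phi_i}_{\phi_i(x),r'}=\sum_{(s_j):\ \sum_jc_js_j=r'}\ \prod_jP^{\psi_j}_{\psi_j(x),s_j}. \]
The right-hand side commutes with $M_{\phi_i}$, so $M_{\phi_i}$ is commutative. Thus $M_{\phi_1},\dots,M_{\phi_d}$ generate a commutative algebra. This algebra contains every entry, because $u_{xy}=\prod_iP^{\phi_i}_{\phi_i(x),\phi_i(y)}$.
\end{proof}

\section{Proof of rigidity for nilpotent groups}\label{sec:nilp}

In this section $G$ is nilpotent, $S$ is finite, and $u$ is as in Section~\ref{sec:lines}. We use the following standard facts~\cite[Section~2]{mmv}. The torsion subgroup $N$ is finite and normal, and $G/N$ is torsion-free. If $G$ is torsion-free, then its centre $Z$ is finitely generated, $G/Z$ is torsion-free, and $G$ has a total order that is invariant under multiplication on both sides.

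In a group with such an order, roots are unique, since $g<h$ implies $g^k<h^k$ for $k\geq1$. Moreover, an element $w$ with finitely many conjugates is central, since $k\mapsto g^kwg^{-k}$ is constant or strictly monotone.

Balls are finite and invariant, so all cells are finite. For a finite invariant set $T$, let $c_k(g)$ be the number of words of length $k$ in $T$ with product~$g$. By Proposition~\ref{prop:count} and induction, $c_k$ is constant on cells.

\subsection{The centre}

The largest element of a cell now takes the role of an extreme generator.

\begin{prop}[central cells are straight]\label{prop:centre}
If $G$ is torsion-free and $z\in Z\setminus\{e\}$, then the cell $T$ of $z$ is straight.
\end{prop}
\begin{proof}
Let $t_0:=\max T$, and let $T_k$ be the cell of~$t_0^k$. Maximality gives $c_k(t_0^k)=1$. So every element of $T_k$ is represented by a unique word of length $k$ in~$T$.

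For $k\geq 2$, the number of elements of $T_k$ whose word begins with $t\in T$ is $r_{T_k,(T^{k-1})^{-1}}(t)$, where $T^{k-1}$ is the product set. This number is independent of $t$, and it is positive for $t=t_0$. If such a word begins with $z$, we can move this letter to the end without changing the product. By uniqueness, all its letters then equal~$z$. Hence $z^k\in T_k$, and each $t\in T$ begins exactly one of these words.

The invariant sets $T_{k-1}T$ and $TT_{k-1}$ contain $t_0^k$, and so contain~$T_k$. Thus deleting the first or last letter of a word of $T_k$ gives a word of~$T_{k-1}$. It follows that there is a map $\sigma\colon T\to T$ such that the words of $T_k$ are
\[ t,\ \sigma(t),\ \dots,\ \sigma^{k-1}(t)\qquad(t\in T). \]
Counting last letters in the same way as first letters shows that $\sigma$ is surjective. Choose $\ell\geq2$ with $\sigma^\ell=\mathrm{id}$, and let $w_t\in T_\ell$ be the element whose word begins with~$t$. Then $T_{m\ell}=\{w_t^m\mid t\in T\}$ for all $m\geq1$.

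Next we show that $w_t$ is central. The inclusion $Sg\subset T_kS$ is equivalent to $r_{S,T_kS}(g)=|S|$. It holds for $g=z^k$, and therefore for all $g\in T_k$. So for $s\in S$, $t\in T$ and $m\geq1$, we can write
\[ sw_t^m=w_{t'}^ms'\qquad\text{with $t'\in T$, $s'\in S$.} \]
Two exponents $m<m'$ give the same pair $(t',s')$. Then $sw_t^{m'-m}s^{-1}=w_{t'}^{m'-m}$, and uniqueness of roots yields $sw_ts^{-1}=w_{t'}$. Thus the finite set $T_\ell$ is closed under conjugation, and so is central.

Finally, $w_{\sigma(t)}=t^{-1}w_tt=w_t$, so $\sigma(t)=t$ by uniqueness of words. Hence $t^\ell=w_t$ is central, and so is $t$, by uniqueness of roots. Moreover, $T_2=\{t^2\mid t\in T\}$, and its elements have unique words. This proves (a) and~(b). Condition~(c) holds because $G$ is torsion-free and balls are finite.
\end{proof}

\subsection{Torsion}

The following argument is L\"oh's count of geodesics \cite[Proposition~2.9]{loeh}, in the form used in~\cite{mmv}, carried out with cells.

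\begin{prop}[torsion is invariant]\label{prop:torsion}
The torsion subgroup $N$ is invariant.
\end{prop}
\begin{proof}
Let $T$ be the union of the cells that meet~$N$. This is a finite symmetric invariant set. \emph{Assume} that $T\neq N$. Order $G/N$, and choose $t\in T$ with largest image. This image is larger than the neutral element, so $c_k(t^{k+1})=0$ for all~$k$.

Choose $n\in N$ in the cell of $t$, and let $C_k$ be the cell of~$t^k$. The function $r_{C_{k+1},C_k^{-1}}$ is positive at $t$, and hence at~$n$. So there is a $g\in C_k$ with $ng\in C_{k+1}$, and in particular $c_k(ng)=0$.

No word of length $k$ for $g$ contains a letter from~$N$. Otherwise, since $N$ is normal and $N\subset T$, we could absorb $n$ into this letter and obtain a word of length $k$ for~$ng$. Inserting a suitable conjugate of $n$ at any of the $k+1$ positions of a word for $g$ gives a word for~$ng$. All these words are distinct, because the inserted letter is the only one from~$N$. Hence
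\[ c_{k+1}(t^{k+1})=c_{k+1}(ng)\geq(k+1)\,c_k(g)=(k+1)\,c_k(t^k). \]
This gives $k!\leq c_k(t^k)\leq|T|^k$ for all $k$, which is a contradiction.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof (of Theorem~\ref{thm:nilp})]
The second part follows from the first and Propositions~\ref{prop:torsion} and~\ref{prop:quot}. The blocks have size $|N|$ by Proposition~\ref{prop:count}, applied with $A=B=N$ and $x=x'$.

We prove the first part by induction on the nilpotency class. The claim is clear for the trivial group. The induction step has three parts:
\begin{enumerate}
\item We transport the action of $Z$ to~$Y$, and split the quotient matrix.
\item We compare the entries of $u$ over adjacent cosets of~$Z$.
\item We lift the splitting to~$u$.
\end{enumerate}

\emph{Ad 1 (the quotient):} Apply Propositions~\ref{prop:centre} and~\ref{prop:transport} to finitely many generators of~$Z$. After cutting, we may assume that for each generator $z$ there is a permutation $\tau_z$ of $Y$ with
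\begin{equation}\label{eq:equiv}
u_{xz,\tau_z(y)}=u_{xy}\qquad\text{for all $x,y$.}
\end{equation}
Distinct columns of $u$ are different, so $\tau_z$ is unique. Hence $\tau$ extends to an action of $Z$ satisfying~\eqref{eq:equiv}. For linked pairs, \eqref{eq:equiv} shows that $x'=xz$ if and only if $y'=\tau_z(y)$. So $Z$ is invariant, and its partner is the orbit relation.

By Proposition~\ref{prop:quot} and induction, the quotient matrix $\bar u$ splits. Thus there is a partition of unity $(R_\varphi)$, indexed by isomorphisms of the quotient graphs, with $\bar u_{\bar x\bar y}=\sum_{\varphi(\bar x)=\bar y}R_\varphi$. Fix $\varphi$ with $R:=R_\varphi\neq0$.

\emph{Ad 2 (adjacent cosets):} Let $p:=u_{xy}$ satisfy $pR\neq0$. Then $\bar y=\varphi(\bar x)$. Let $\bar x'$ be a coset adjacent to $\bar x$, and choose $y'\in\bar y':=\varphi(\bar x')$. We claim that $pR=u_{x'y'}R$ for some $x'\in\bar x'$.

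The projections $P:=\bar u_{\bar x\bar y}$ and $P':=\bar u_{\bar x'\bar y'}$ commute and dominate~$R$. As $pP'\neq0$, there is an $x'\in\bar x'$ such that $q:=u_{x'y'}$ satisfies $pq\neq0$. The set
\[ A:=\{z\in Z\mid x\text{ is adjacent to }x'z\} \]
is finite and non-empty. By~\eqref{eq:equiv}, it equals $\{z\in Z\mid y\text{ is adjacent to }\tau_z(y')\}$, and so depends only on $(y,y')$.

For $w\in Z$, the sets defined in the same way by $(xw,x')$ and $(x,x'w)$ are $wA$ and~$w^{-1}A$. If $w\neq e$, their maxima differ from that of~$A$, so neither pair is linked with $(y,y')$. Therefore
\[ pP'=pq=Pq. \]
Since $P'Pq=Pq$, the operator $pP'=P'pP'$ is self-adjoint. Hence $Pq=qP$, and $pR=pP'R=qPR=qR$, as claimed.

\emph{Ad 3 (lifting):} The quotient graph is connected. By the second step, every non-zero operator $u_{xy}R$ can therefore be written as $u_{x'y'}R$, with $x'$ in any prescribed coset and $y'\in\varphi(\bar x')$. Its range thus lies in the range of $\bar u_{\bar x',\varphi(\bar x')}$ for every~$\bar x'$. The infimum of these projections is~$R$. So $u_{xy}R=Ru_{xy}R$, which shows that $R$ commutes with all entries of~$u$.

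Taking the trivial coset and using~\eqref{eq:equiv}, we see that each non-zero $u_{xy}R$ is one of the projections $u_{ev}R$ with $v\in Y$. These are pairwise orthogonal and sum to~$R$. On the range of each non-zero one, all entries of $u$ are $0$ or~$1$, and so $u$ is given by a graph isomorphism. As $\sum_\varphi R_\varphi=1$, the matrix $u$ splits.
\end{proof}

\section{Groups with quantum isomorphic Cayley graphs}\label{sec:cor}

We use two results of Morris, Morris and Verret~\cite[Section~1]{mmv}, in which Cayley graphs are connected and locally finite. First, torsion-free nilpotent groups with isomorphic Cayley graphs are isomorphic. Second, finitely generated nilpotent groups $G_1,G_2$ with torsion subgroups $N_1,N_2$ admit isomorphic Cayley graphs if and only if $G_1/N_1\cong G_2/N_2$ and $|N_1|=|N_2|$.

\begin{proof}[Proof (of Corollary~\ref{cor})]
The first part follows from Theorem~\ref{thm:nilp} and Example~\ref{exa:disjoint}.

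For the second part, let $u$ be a quantum isomorphism from $\Cay(G_1,S_1)$ to $\Cay(G_2,S_2)$. Replace $u$ by the direct sum of the matrices $(u_{x,hy})_{x,y}$ over all $h\in G_2$. Then all partners are invariant under left translations of~$G_2$. So the blocks of Theorem~\ref{thm:nilp} are the left cosets of a subgroup of order $|N_1|$, which must lie in~$N_2$. Thus $|N_1|\leq|N_2|$. The transposed matrix gives the reverse inequality, so this subgroup is~$N_2$.

By Theorem~\ref{thm:nilp}, the groups $G_1/N_1$ and $G_2/N_2$ have isomorphic Cayley graphs. The two results above now show that $G_1$ and $G_2$ admit isomorphic Cayley graphs. The converse is immediate.
\end{proof}

The proof of Theorem~\ref{thm:nilp} relies on a nilpotent group acting simply transitively on the vertices. It leaves the following case open.

\begin{problem}
Let $\Gamma$ be a connected locally finite vertex-transitive graph of polynomial growth. Is there a partition of its vertices into finite blocks on which every quantum automorphism induces a split quantum automorphism?
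\end{problem}

\end{document}
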